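\documentclass[aps,12pt]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\ket}[2]{|#1\rangle\langle #2|}
\newcommand{\dom}{\mathrm{Dom}\,}
\newcommand{\tr}{\mathrm{Trace}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\nint}{\int\mkern-19mu-\;}
\newcommand{\hx}{\hat{x}_0}
\newcommand{\Do}{D_\circ}

\newtheorem{df}{Definition}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newenvironment{pf}{\noindent\textit{Proof:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Spectral dimension and commutative limit of $\kappa$-Minkowski space}
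\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We construct finitely summable spectral triples on $\kappa$-Minkowski space, in
every dimension $d\geq 2$, whose commutative limit is the flat space $\R^d$.
The commutators are not twisted, and the trace is the operator trace.

There is a triple for each real $p>d-2$. It has dimension $p$ on the functions
that vanish on the time axis, where its Dixmier trace is the cyclic integral of
Dimitrijevi\'c et al., and dimension $p+1$ on the whole algebra. Its index
pairing is an isomorphism.

The choice $p=d-1$ gives $\kappa$-Minkowski space its classical dimension.
The choice $p=d$ gives the cyclic integral in the classical dimension.

We prove that the jump cannot be avoided: for any spectral triple, the dimension
of the whole algebra exceeds by at least one that of the functions with compact
spatial support away from the time axis.
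\end{abstract}

\maketitle

\section{Introduction}\noindent
The Dirac operator of a Riemannian spin manifold carries much of its geometry.
Its spectrum gives dimension and volume, its commutators with functions give the
distance, and its index gives the fundamental class. Spectral
triples~\cite{ConBook} keep these notions available when coordinates do not commute.

If the noncommutative space is a deformation of $\R^d$, one would like the dimension
to remain $d$, and the Dirac operator to become the flat one when the deformation
is removed.

This has proved difficult for $\kappa$-Minkowski space~\cite{MR}, whose
coordinates satisfy
\begin{equation}\label{eq:cr}
[\hx,\hat x_j]=-i\lambda\hat x_j\;,\qquad [\hat x_j,\hat x_k]=0\;,
\qquad j,k=1,\dots,d-1\;.
\end{equation}
Here time generates the dilations of space. Dilations rescale the spatial
derivatives, so the flat Dirac operator has unbounded commutators with the algebra.

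For $d=2$, D'Andrea~\cite{DA} proposed the time derivative as Dirac operator, with
the cyclic integral of~\cite{DJMTWW} as Dixmier trace. That construction has dimension
one, concerns only functions that vanish on the time axis and, as remarked there,
has no commutative limit. A second operator in~\cite{DA} has the right limit, but
unbounded commutators.

Obstructions to finite summability were then found for a compactified
model~\cite{IMSS}. Iochum, Masson and Sitarz~\cite{IMS} obtained a regular spectral
triple on the whole two-dimensional algebra. Its spectral dimension is again one,
and its Dixmier trace is the integral over the time axis.

Matassa~\cite{Mat1} pointed out that none of these triples has the classical
dimension. He recovered that dimension, and the commutative limit, by twisting the
commutators and replacing the trace with a weight~\cite{Mat1,Mat2}. His operator is
not finitely summable for the operator trace.

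The purpose of this paper is to show that neither the twist nor the weight is
needed, in any dimension. To our knowledge, the triples below are the first ordinary
spectral triples on $\kappa$-Minkowski space with both the classical dimension and
the flat commutative limit.

In sec.~\ref{sec:alg} we recall the algebra, and the coordinates in which it reduces
to canonical commutation relations~\cite{DP}.

In sec.~\ref{sec:gap} we prove a constraint valid for every spectral triple:
including the time axis raises the dimension by at least one.

In sec.~\ref{sec:dirac} we construct a family of Dirac operators for which the
increase is exactly one. We compute their dimension, their Dixmier trace and their
index pairing.

In sec.~\ref{sec:limit} we let $\lambda\to 0$. The resolvents, multiplied by
functions, converge in norm to those of $\R^d$, and the norms of the commutators
converge to the Euclidean Lipschitz constants. The results are collected in
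corollary~\ref{cor:main}.

Two estimates on the flat part of the operator are proved in appendix~\ref{app}.

\section{$\kappa$-Minkowski space in $d$ dimensions}\label{sec:alg}\noindent
Let $d=n+1\geq 2$ and $\lambda>0$. A unit of length is fixed once and for all.
We write $(x_0,x)$ for the points of $\R\times\R^n$, and $\inner{s}=(1+s^2)^{1/2}$.
The letter $C$ denotes constants, which may change from line to line.

Let $\gamma_0,\dots,\gamma_n$ be Hermitian Clifford generators on
$\mathbb S=\C^{2^{[d/2]}}$, with $\gamma_j^2=1$. If $d$ is even, $\gamma$ is the
grading that anticommutes with them. On $\HH=L^2(\R^d)\otimes\mathbb S$ we have the
momenta $P_0=-i\partial_0$ and $P_j=-i\partial_j$, and the flat Dirac operator
\begin{equation*}
\slashed D=\gamma_0P_0+\slashed P\;,\qquad \slashed P=\sum\nolimits_{j=1}^n\gamma_jP_j\;.
\end{equation*}

\subsection{The algebra}\noindent
As in~\cite{DS,Mat2}, the algebra $\A$ consists of the functions
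\begin{equation*}
f(x_0,x)=\int_\R f_t(x)\,e^{itx_0}\,\de t\;,
\end{equation*}
where $(t,x)\mapsto f_t(x)$ is a Schwartz function with compact support in $t$.

Let $N=\frac12\sum_j(x_jP_j+P_jx_j)$ be the generator of dilations. The relations
(\ref{eq:cr}) are satisfied by $\hx=x_0+\lambda N$ and $\hat x_j=x_j$. We put
\begin{equation*}
\Omega(f)=\int_\R f_t(x)\,U_t\,\de t\;,\qquad U_t=e^{it\hx}\;.
\end{equation*}
For $d=2$ this is the quantization map of~\cite{DA}, written for the Lebesgue measure.
Since $U_t\,g(x)\,U_t^*=g(e^{\lambda t}x)$, the product and involution of operators
correspond to
\begin{equation}\label{eq:prod}
(f*g)_t(x)=\int_\R f_s(x)\,g_{t-s}(e^{\lambda s}x)\,\de s\;,\qquad
(f^*)_t(x)=\overline{f_{-t}(e^{\lambda t}x)}\;.
\end{equation}
We identify $\A$ with $\Omega(\A)$. Its norm closure is the crossed product
$A=C_0(\R^n)\rtimes\R$. We note that
\begin{equation}\label{eq:L1}
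\|\Omega(f)\|\leq\|f\|_1:=\int_\R\sup_x|f_t(x)|\,\de t\;,
\end{equation}
and that $\A$ is stable under multiplication by $\hx$ on either side:
\begin{equation}\label{eq:mult}
\Omega(f)\hx=\Omega(x_0f)\;,\qquad \hx\Omega(f)=\Omega(x_0f-i\lambda\,x\cdot\nabla f)\;.
\end{equation}

We call $\A_0$ the ideal of functions that vanish on the time axis $x=0$, and
$\A_c\subset\A_0$ the subalgebra of those supported in a compact subset of
$\R^n\setminus\{0\}$ in the variable $x$. The cyclic integral~\cite{DJMTWW}, in its
rotation invariant form, is
\begin{equation*}
\tau(f)=\int_{\R^d}f(x_0,x)\,\frac{\de x_0\,\de^nx}{|x|^n}\;,\qquad f\in\A_0\;.
\end{equation*}

\subsection{Canonical coordinates}\noindent
Write $x=r\omega$, with $r=e^u$ and $\omega\in S^{n-1}$. Multiplication by $r^{n/2}$
identifies $\HH$ with $L^2(\R^2,\de x_0\,\de u)\otimes\HH_S$, where
$\HH_S=L^2(S^{n-1})\otimes\mathbb S$, and turns $N$ into $-i\partial_u$.
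If $Q=P_0+u/\lambda$, then
\begin{equation*}
[u,\hx]=i\lambda\;,\qquad [x_0,Q]=i\;,
\end{equation*}
and the two canonical pairs commute with each other.

Conjugation by $e^{ix_0u/\lambda}$ sends $\hx$ to $\lambda N$ and $Q$ to $P_0$.
It gives a factorization
\begin{equation*}
\HH\simeq\HH_1\otimes\HH_2\otimes\HH_S\;,
\end{equation*}
where $(u,\hx)$ acts on $\HH_1=L^2(\R,\de u)$ and $(x_0,Q)$ acts on $\HH_2=L^2(\R)$.
The operator $\Omega(f)$ is the identity on $\HH_2$. It is a function of $\omega$
with values in the operators on $\HH_1$, with kernel
\begin{equation}\label{eq:ker}
a_f(u,u';\omega)=\lambda^{-1}f_{(u'-u)/\lambda}(e^u\omega)\;.
\end{equation}
If $f\in\A_0$, this is a Schwartz function of $(u,u')$, smooth in $\omega$.
The elements of $\A_c$ correspond exactly to the smooth kernels with compact support.
In particular $\A_c$ contains the projection $e_\xi=\ket{\xi}{\xi}$, for any unit
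vector $\xi\in C_c^\infty(\R)$.

\section{A constraint on the dimension}\label{sec:gap}\noindent
We use the non-compact version of the axioms, as in~\cite{DA,Gay}.

\begin{df}
A spectral triple over $\A$ consists of a representation of $A$ on a Hilbert space
and a self-adjoint operator $D$ such that, for all $a\in\A$:
\begin{itemize}
\item[{\bf (S1)}] $\;a\inner{D}^{-1}$ is compact;
\item[{\bf (S2)}] $\;a$ preserves $\dom D$ and $[D,a]$ is bounded.
\end{itemize}
It is \emph{even} if there is a grading that commutes with $A$ and anticommutes with $D$.
\end{df}

Let $\nu_a(\Lambda)$ be the number of singular values of $a\inner{D}^{-1}$ that exceed
$1/\Lambda$. By min-max, it is the largest dimension of a subspace of $\dom D$ on which
$\|(D-i)\psi\|<\Lambda\|a\psi\|$ for $\psi\neq0$. The condition
$\nu_a(\Lambda)=O(\Lambda^p)$ means that $a\inner{D}^{-1}$ is in the weak Schatten
ideal $\LL^{p,\infty}$.

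\begin{df}
Let $p>0$. A spectral triple is \emph{$p^+$-summable} on a subalgebra of $\A$ if
$\nu_a(\Lambda)=O(\Lambda^p)$ for all $a$ in that subalgebra. It has \emph{dimension}
$p$ there if, moreover, $\nu_a(\Lambda)$ is not $o(\Lambda^p)$ for some such $a$.
\end{df}

We call \emph{Lipschitz} an element $y$ of the unitization $A^+$ that satisfies (S2).
For such an element,
\begin{equation}\label{eq:move}
y(D-i)^{-1}=(D-i)^{-1}\bigl(y+[D,y](D-i)^{-1}\bigr)\;.
\end{equation}
Hence $\nu_{bay}(\Lambda)\leq\nu_a(C\Lambda)$ for any bounded $b$.

For $d=2$ it is well known that $A$ is an extension of $C_0(\R)$ by compact operators
with non-zero index~\cite{Ros}. We use the resulting proper isometry to count
eigenvalues. The argument is a quantitative relative of Connes' observation that finite
summability forces the existence of a trace~\cite{ConCMS}. For constructions of
spectral triples on extensions of this kind, see~\cite{CI,HZ}.

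\begin{prop}\label{prop:gap}
For any spectral triple over $\A$ and any unit vector $\xi\in C_c^\infty(\R)$, there are
$a\in\A$ and $C>0$ such that
\begin{equation*}
\Lambda\,\nu_{e_\xi}(\Lambda)\leq\nu_a(C\Lambda)+\nu_{a^*}(C\Lambda)\;,
\qquad\forall\;\Lambda\geq1\;.
\end{equation*}
\end{prop}

\begin{pf}
Take $f=h(x_0)\chi(x)\in\A$, where $\chi$ is radial, $\chi(0)=1$, and $1+h$ never
vanishes. Radial functions act only on $\HH_1$. There $1+\Omega(f)$ differs by a compact
operator from the Wiener--Hopf operator $1+\theta\,h(\hx)\,\theta$, where $\theta$ is the
characteristic function of $u<0$. By Krein's theorem~\cite{Kre}, this operator is
Fredholm, and its index is, up to a sign, the winding number of $1+h$. We choose $h$ so
that the index is $-1$.

A Fredholm operator of index $-1$ is made injective by a perturbation of finite rank,
and stays injective if that perturbation is approximated by a kernel in
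$C_c^\infty(\R^2)$. So there is a radial $a\in\A$ such that $v_0=1+a$ is injective and has
index $-1$. Then
\begin{equation*}
v=v_0(v_0^*v_0)^{-1/2}\in A^+
\end{equation*}
is an isometry, and $e=1-vv^*$ has rank one on $\HH_1$. Both are Lipschitz, since the
binomial series for $(v_0^*v_0)^{-1/2}$ converges together with its commutator with $D$.

The element $1-v$ belongs to the left ideal of $A^+$ generated by $a$ and $a^*$.
Moreover $e_\xi=yey^*$, with $y=\ket{\xi}{\eta}$ for a suitable $\eta\in C_c^\infty(\R)$.
It is therefore enough to prove that
\begin{equation}\label{eq:count}
\Lambda\,\nu_e(\Lambda)\leq\nu_{1-v}(C\Lambda)\;,\qquad\forall\;\Lambda\geq 1\;.
\end{equation}

We now work in the Hilbert space of the given triple. Choose a subspace of dimension
$\nu_e(\Lambda)$ on which $\|(D-i)\psi\|<\Lambda\|e\psi\|$, and let $F$ be its image under
$e$. Then $F$ has the same dimension. For $\phi=e\psi\in F$,
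\begin{equation*}
\|D\phi\|\leq\|D\psi\|+\|[D,e]\|\,\|\psi\|\leq C\Lambda\|\phi\|\;.
\end{equation*}
Let $J=\lceil\Lambda\rceil$, and consider the vectors
$\Phi=\sum_{j=0}^{J-1}v^{2j}\phi_j$ with $\phi_j\in F$. The ranges of
$e,ve,v^2e,\dots$ are mutually orthogonal. So these vectors form a space of dimension
$J\nu_e(\Lambda)$, and
\begin{equation*}
\|\Phi\|^2=\sum\nolimits_j\|\phi_j\|^2\;,\qquad\|(1-v)\Phi\|^2=2\|\Phi\|^2\;.
\end{equation*}
Using $\phi_j=e\phi_j$ and the Leibniz rule,
\begin{equation*}
D\Phi=\sum_jv^{2j}eD\phi_j+\sum_jv^{2j}[D,e]\phi_j
+\sum_{k=0}^{2J-1}v^k[D,v]\sum_{j:\,2j>k}v^{2j-1-k}\phi_j\;.
\end{equation*}
The first sum is orthogonal, and has norm at most $C\Lambda\|\Phi\|$. The second has norm
at most $CJ^{1/2}\|\Phi\|$. In the third, each inner sum is orthogonal and has norm at
most $\|\Phi\|$, so the total is at most $CJ\|\Phi\|$. Thus
$\|(D-i)\Phi\|<C\Lambda\|(1-v)\Phi\|$ for $\Phi\neq0$, which proves (\ref{eq:count}).
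\end{pf}

\begin{cor}\label{cor:gap}
Suppose that a spectral triple is $q^+$-summable on $\A$, with $q>1$. Then it is
$(q-1)^+$-summable on $\A_c$, and $\nu_a(\Lambda)=o(\Lambda^q)$ for all $a\in\A_0$.
\end{cor}

\begin{pf}
By proposition~\ref{prop:gap}, $e_\xi\inner{D}^{-1}\in\LL^{q-1,\infty}$.

Let the kernel of $a\in\A_c$ be supported in $|u|,|u'|<L$. Take a real
$\chi\in C_c^\infty(-2L,2L)$ equal to $1$ on $[-L,L]$, and put
$\xi_j=(4L)^{-1/2}\chi(u)e^{i\pi ju/2L}$ for $j\in\Z$. Since
$\sum_j\ket{\xi_j}{\xi_j}=\chi^2$, we have
\begin{equation*}
a=\sum\nolimits_ja_j\,e_\xi\,y_j\;,\qquad a_j=a\ket{\xi_j}{\xi}\;,\qquad
y_j=\ket{\xi}{\xi_j}\;.
\end{equation*}
The norms $\|a_j\|$ decrease rapidly, by integration by parts. The map $y\mapsto[D,y]$
has closed graph on the Fr\'echet space of smooth kernels supported in a fixed compact
set, so $\|[D,y_j]\|$ grows at most polynomially. By (\ref{eq:move}), the series for
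$a(D-i)^{-1}$ converges in $\LL^{q-1,\infty}$.

Now let $f\in\A_0$. We can write $f=\sum_jx_j(1+|x|^2)^{-1}g_j$ with $g_j\in\A$. Take
cut-offs $\chi_k\in C_c^\infty(\R^n\setminus\{0\})$, with values in $[0,1]$ and equal to
$1$ for $1/k\leq|x|\leq k$. The multipliers $(1-\chi_k)x_j(1+|x|^2)^{-1}$ tend to zero in
norm. Hence $\Omega(\chi_kf)\inner{D}^{-1}\to\Omega(f)\inner{D}^{-1}$ in
$\LL^{q,\infty}$. Since $\chi_kf\in\A_c$, and the condition $\nu=o(\Lambda^q)$ is closed
in $\LL^{q,\infty}$, the second claim follows.
\end{pf}

In particular, no spectral triple has dimension $d$ both on $\A$ and on $\A_0$. A triple
of dimension $p$ on $\A_c$ cannot be $q^+$-summable on $\A$ for any $q<p+1$.

\section{A family of Dirac operators}\label{sec:dirac}

\subsection{Definition}\noindent
We start from the polar form of $\slashed P$ (see e.g.~\cite{DSS}). Let
\begin{equation*}
c=\sum_j\gamma_j\omega_j\;,\qquad
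K=\tfrac{n-1}{2}-i\sum_{j<k}\gamma_j\gamma_k(x_jP_k-x_kP_j)\;.
\end{equation*}
Then $rc\slashed P=N+\frac i2+iK$, that is
\begin{equation}\label{eq:polar}
\slashed P=r^{-1/2}D_b\,r^{-1/2}\;,\qquad D_b=cN+icK\;.
\end{equation}
The operator $K$ acts on $\HH_S$. It commutes with $\gamma_0$ and with functions of $r$
or of $|P|$, and it anticommutes with $c$ and $\slashed P$.

If $n\geq2$, the spectrum of $K$ is $\pm(\frac{n-1}2+\N)$, with $\N=\{0,1,\dots\}$, and
$K^2$ is of Laplace type on the sphere. We put $\Sigma=\mathrm{sign}\,K$. If $n=1$, then
$K=0$, and we let $\Sigma$ be the reflection $x\mapsto-x$. In both cases
\begin{equation*}
E=ic\,\Sigma
\end{equation*}
is a self-adjoint unitary on $\HH_S$. It anticommutes with $\gamma_0$ and $c$, commutes
with $|K|$, and satisfies $E|K|=icK$ and $cE=i\Sigma$.

Let $\mu=\sqrt\lambda$, and define
\begin{equation*}
B=\mu^{-1}\arctan(\mu\slashed P)\;,\qquad
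X=cN+EM\;,\qquad M=\sqrt{(1+|K|)^2+u^2}\;.
\end{equation*}
The simplest member of our family is
\begin{equation}\label{eq:Dd}
D_d=\gamma_0P_0+B+\lambda X\;.
\end{equation}
The term $B$ is close to $\slashed P$ at momenta well below $1/\mu$. Being bounded, it is
not harmed by dilations. The term $X$ controls the high momenta. It is the dilation
invariant operator $D_b$, with a mass that grows toward the ends of the cylinder
$\R\times S^{n-1}$. A mass is needed because the elements of $\A$ do not decay as
$u\to-\infty$.

Damping a Dirac operator in order to tame a non-isometric action is an idea used
in~\cite{GMR}, and confinement by a harmonic potential is used in~\cite{Wul}.

To obtain the other members of the family, observe that
\begin{equation*}
\gamma_0P_0+\lambda cN=T+T'\;,\qquad T=\gamma_0Q-c\,x_0\;,\qquad
T'=c\,\hx-\gamma_0u/\lambda\;.
\end{equation*}
For $d=2$, $T'$ is an oscillator of the kind used in~\cite{IMS}. The oscillator $T$
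\emph{commutes with the algebra}, so its eigenvalues can be moved without changing any
commutator. Given $p>d-2$ and a threshold $\Gamma\geq1$, let
\begin{equation*}
\Psi(s)=s\,\max\{1,|s|/\Gamma\}^{\alpha-1}\;,\qquad\alpha=\frac{2}{p-d+2}\;.
\end{equation*}

\begin{df}
The Dirac operator with parameter $p$ is
\begin{equation}\label{eq:D}
D=D_p=\Psi(T)+T'+\lambda EM+B\;.
\end{equation}
\end{df}

For $p=d$ we have $\Psi(s)=s$, and we recover (\ref{eq:Dd}). We split $D=\Do+R$, where
\begin{equation*}
\Do=\Psi(T)+i\lambda cK\;,\qquad R=T'+\lambda E(M-|K|)+B\;.
\end{equation*}

The operator $\Do$ acts on $\HH_2\otimes\HH_S$, and can be diagonalized. Since $E$
anticommutes with $T$ and $\Psi$ is odd,
\begin{equation*}
\Do^2=\Psi(T)^2+\lambda^2K^2\;,\qquad T^2=Q^2+x_0^2+i\gamma_0c\;.
\end{equation*}
The involution $i\gamma_0c$ splits each eigenspace of $|K|$ in two halves, which are
exchanged by $c$. So $T^2$ has eigenvalues $2j$, $j\in\N$. Each eigenspace with $j\geq1$
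is a copy of $\HH_S$, with the same spectrum of $|K|$. The kernel of $T$ is the Gaussian
tensored with the sections of the bundle $\{i\gamma_0c=-1\}$. Combining this with Weyl's
law on $S^{n-1}$, and using $2/\alpha+n-1=p$, we get
\begin{equation}\label{eq:weyl}
\#\{\text{eigenvalues of }|\Do|\text{ on }\HH_2\otimes\HH_S\text{ below }\Lambda\}
\sim C_p\Lambda^p\;,
\end{equation}
with a constant $C_p>0$ depending on $\lambda$ and $\Gamma$.

\subsection{Self-adjointness and commutators}\noindent
Put
\begin{equation*}
H=1+u^2+\hx^2\;,\qquad Z=(1+\Do^2+u^2)^{1/2}\;.
\end{equation*}
For $k\in\N$ and $l,m\in\Z$, let $\W^{k,l,m}$ be the Hilbert space with norm
$\|\inner{\Do}^k\inner{u}^l\inner{\hx}^m\psi\|$. We get an equivalent norm if
$\inner{\Do}^k$ is replaced by $(Q^2+x_0^2)^{\alpha k/2}+|K|^k$. The intersection $\Sc$ of
all these spaces is the space of Schwartz spinors on $\R^2\times S^{n-1}$. It contains
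the Schwartz spinors on $\R^d$.

\begin{lem}\label{lem:map}
The operator $R$ is bounded from $\W^{k,l+1,m+1}$ to $\W^{k,l,m}$. If $f\in\A$, then
$\Omega(f)$ is bounded from $\W^{k,l,m}$ to $\W^{k,l,m'}$ for every $m'$. If $f\in\A_0$,
it is bounded from $\W^{k,l,m}$ to $\W^{k,l',m'}$ for every $l'$ and $m'$.
\end{lem}

\begin{pf}
If an operator has bounded iterated commutators with a set of canonical variables, it is
bounded on the weighted Sobolev spaces built from them. For non-negative integer orders
this is the Leibniz rule, and the other orders follow by duality and interpolation.

This applies to $B$, by lemma~\ref{lem:B}, since $B$ commutes with $x_0$, $P_0$ and $|K|$.
The other two terms of $R$ commute with $Q$, $x_0$ and $|K|$. The term $T'$ is linear in
$u$ and $\hx$, and $(M-|K|)\inner{u}^{-1}$ has bounded $u$-derivatives of all orders,
uniformly in $|K|$. This proves the first claim.

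The operator $\Omega(f)$ commutes with $Q$ and $x_0$. Its commutators with $u$, $\hx$ and
the angular momenta are again in $\A$. Together with (\ref{eq:mult}), this gives the second
claim. The third holds because the kernel (\ref{eq:ker}) is Schwartz when $f\in\A_0$.
\end{pf}

\begin{prop}\label{prop:sa}
The operator $D$ is essentially self-adjoint on $\Sc$, satisfies {\rm(S2)}, and
anticommutes with $\gamma$ if $d$ is even. For $f\in\A$,
\begin{equation}\label{eq:comm}
[D,\Omega(f)]=-i\gamma_0\,\Omega(\partial_0f)+[B,\Omega(f)]+\lambda[X,\Omega(f)]\;,
\end{equation}
and $\|[X,\Omega(f)]\|$ is bounded uniformly for $\lambda\leq1$. Moreover, for $\psi\in\Sc$,
\begin{equation}\label{eq:apriori}
\|M\psi\|\leq C\|\inner{D}\psi\|\;,\qquad
\|Z\psi\|\leq C\bigl(\|\inner{D}\psi\|+\|\hx\psi\|\bigr)\;,
\end{equation}
with $C$ independent of $\Gamma$.
\end{prop}

\begin{pf}
Let $\psi$ be in the domain of the adjoint of $D|_\Sc$. Then
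$\Do\psi=D\psi-R\psi\in\W^{0,-1,-1}$, so $e^{-\delta H}\psi\in\W^{1,1,1}$ for $\delta>0$.
This space lies in the domain of the closure of $D|_\Sc$. Since $\Do$ commutes with $H$,
\begin{equation*}
De^{-\delta H}\psi=e^{-\delta H}D\psi+[R,e^{-\delta H}]\psi\;.
\end{equation*}
As $\delta\to0$, $[B,e^{-\delta H}]$ tends to zero strongly. The operator
$[R-B,H]H^{-1/2}$ is bounded, because $T'$ is linear and the first two $u$-derivatives
of $M$ are bounded. By Duhamel's formula,
$\|[R-B,e^{-\delta H}]\|=O(\delta^{1/2})$. Hence $e^{-\delta H}\psi\to\psi$ in the graph
norm, and $D$ is essentially self-adjoint. Each term of (\ref{eq:D}) is odd for $\gamma$.

The algebra preserves $\Sc$ and commutes with $T$ and $\Psi(T)$, which gives
(\ref{eq:comm}). Since $U_t$ translates $u$ by $\lambda t$, we have
$\|[X,U_t]\|\leq\lambda|t|$. For a Schwartz function $g(x)$, equation (\ref{eq:polar}) gives
\begin{equation*}
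[X,g]=-ir\sum\nolimits_j\gamma_j\partial_jg+[E(M-|K|),g]\;.
\end{equation*}
The first term is bounded. At fixed $u$ we have $0\leq M-|K|\leq1+|u|$, while the
oscillation of $g$ on the sphere of radius $e^u$ is $O(e^{-|u|})$. So the second term is
bounded too. These bounds depend on finitely many Schwartz seminorms of $g$, and
integration in $t$ proves the claim on $[X,\Omega(f)]$.

Finally, let $Y=\Psi(T)+T'$. The operator $EM$ anticommutes with $\Psi(T)$ and with
$\gamma_0u$. Hence
\begin{equation*}
YEM+EMY=cE\,[\hx,M]=\lambda\Sigma\,u/M\;,
\end{equation*}
which has norm at most $\lambda$. It follows that
\begin{equation*}
\|(D-B)\psi\|^2\geq\|Y\psi\|^2+\lambda^2\|M\psi\|^2-\lambda^2\|\psi\|^2\;.
\end{equation*}
Since $B$ is bounded, $M^2\geq K^2+u^2$ and $\Psi(T)=Y-T'$, we obtain (\ref{eq:apriori}).
\end{pf}

We need the same estimates at higher order.

\begin{lem}\label{lem:reg}
For $f\in\A$ and $k\in\N$, the operator $Z^k\Omega(f)\inner{D}^{-k}$ is bounded.
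If $f\in\A_0$, so is $\inner{\Do}^kH^m\Omega(f)\inner{D}^{-k}$, for every $m\in\N$.
\end{lem}

\begin{pf}
We first prove by induction that $\dom D^l\subset\dom u^l$. For $0<\delta\leq1$, the
function $g=\inner{u}/\inner{\delta u}$ satisfies $g\geq1$ and $|g'|\leq1$. So $w=g^l$
is bounded, and
\begin{equation*}
|w'|\leq lw\;,\qquad|w(u)/w(u')-1|\leq(1+|u-u'|)^l-1\;.
\end{equation*}
Now $[D,w]=-i\lambda cw'+[B,w]$. By lemma~\ref{lem:B}, $[D,w]w^{-1}$ is bounded uniformly
in $\delta$. For $\psi\in\dom D^{l+1}$, the first estimate in (\ref{eq:apriori}) gives
\begin{equation*}
\|\inner{u}w\psi\|\leq C\bigl(\|wD\psi\|+\|w\psi\|\bigr)\;.
\end{equation*}
The right-hand side stays bounded as $\delta\to0$, so $\psi\in\dom u^{l+1}$.

Next we prove, by induction on $k$, that $\dom D^{k+l}\subset\W^{k,l,-k}$ for all $l\in\N$.
The case $k=0$ has just been treated. If $\psi\in\dom D^{k+l+1}$, then
$D\psi\in\W^{k,l,-k}$ and $\psi\in\W^{k,l+1,-k}$. By lemma~\ref{lem:map},
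$\Do\psi=D\psi-R\psi\in\W^{k,l,-k-1}$, that is $\psi\in\W^{k+1,l,-k-1}$.

These inclusions are continuous, by the closed graph theorem. Both claims now follow from
the mapping properties of $\Omega(f)$.
\end{pf}

\subsection{The dimension}\noindent

\begin{prop}\label{prop:dim}
$(\A,\HH,D_p)$ is a spectral triple, even if $d$ is even. It has dimension $p+1$ on $\A$,
and dimension $p$ on $\A_0$ and on $\A_c$. Moreover, $p+1$ is the infimum of the $s>0$ such
that $\Omega(f)\inner{D}^{-s}$ is traceclass for all $f\in\A$.
\end{prop}

\begin{pf}
Let $f\in\A$ and $k\geq1$. By (\ref{eq:mult}) and lemma~\ref{lem:reg},
\begin{equation}\label{eq:fact}
\Omega(f)\inner{D}^{-k}=\inner{\hx}^{-2k}Z^{-k}\,V\;,
\end{equation}
with $V$ bounded. Decompose $\HH_2\otimes\HH_S$ into eigenvectors of $\Do$. For an
eigenvalue $\sigma$, the operator $\inner{\hx}^{-2k}Z^{-k}$ acts on $\HH_1$ as
\begin{equation*}
\inner{\hx}^{-2k}(1+\sigma^2+u^2)^{-k/2}\;.
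\end{equation*}
It has no singular value above $\Lambda^{-k}$ if $|\sigma|\geq\Lambda$.

For any $\sigma$, it has at most $C\Lambda$ such singular values. It is enough to check
this for $\sigma=0$. We diagonalize $\hx$, so that $u$ becomes a derivative, and cut the
line into the intervals $[j,j+1]$. On each interval the embedding of the Sobolev space of
order $k$ in $L^2$ has at most $Ct$ singular values above $t^{-k}$, for all $t>0$.
Taking the weight into account, the total is at most $C\sum_j\Lambda\inner{j}^{-2}$.

By (\ref{eq:weyl}), the operator (\ref{eq:fact}) has $O(\Lambda^{p+1})$ singular values
above $\Lambda^{-k}$. For $k=1$, this proves (S1) and $(p+1)^+$-summability on $\A$.

If $f\in\A_0$, lemma~\ref{lem:reg} gives
$\Omega(f)\inner{D}^{-1}=H^{-m}\inner{\Do}^{-1}V$, with $V$ bounded. The eigenvalues $h_j$
of $H$ on $\HH_1$ grow linearly. Choosing $m>1/p$, we get
\begin{equation*}
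\nu_{\Omega(f)}(\Lambda)\leq C\sum\nolimits_j(\Lambda h_j^{-m})^p=O(\Lambda^p)\;.
\end{equation*}

For the lower bounds, note that $Re_\xi$ is bounded. If $\psi=\xi\otimes\phi$, with $\phi$
in the spectral subspace $|\Do|\leq\Lambda$, then
$\|(D-i)\psi\|\leq(\Lambda+C)\|e_\xi\psi\|$. By (\ref{eq:weyl}),
$\nu_{e_\xi}(\Lambda)\geq\Lambda^p/C$ for large $\Lambda$. So the dimension is $p$ on $\A_c$
and on $\A_0$. By proposition~\ref{prop:gap}, it is $p+1$ on $\A$.

It remains to prove the last claim. Let $\Pi_\Lambda$ be the spectral projection of $|D|$
on $[0,\Lambda]$, with $\Lambda\geq1$, and take $k>p+1$. The $j$-th singular value of
$\Omega(f)\Pi_\Lambda$ is at most $C\min\{1,\Lambda^kj^{-k/(p+1)}\}$, so its trace norm is
$O(\Lambda^{p+1})$. Summing over dyadic $\Lambda$, we see that $\Omega(f)\inner{D}^{-s}$ is
traceclass for $s>p+1$. Conversely, if $\Omega(f)\inner{D}^{-s}$ is traceclass for some
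$s\geq1$, then $\Omega(f)\inner{D}^{-1}\in\LL^s$ by complex interpolation. If $s<p+1$, this
cannot hold for all $f$.
\end{pf}

\subsection{The Dixmier trace}\noindent
We write $\nint$ for any Dixmier trace~\cite{ConBook}, normalized to be $1$ on the sequence
$1/j$. We write $|S^{n-1}|$ for the volume of the sphere, with $|S^0|=2$.

\begin{prop}\label{prop:dix}
If $f\in\A_0$, then $\Omega(f)\inner{D_p}^{-p}\in\LL^{1,\infty}$ and
\begin{equation}\label{eq:dix}
\nint\Omega(f)\inner{D_p}^{-p}=\frac{C_p}{2\pi\lambda\,|S^{n-1}|}
\int_{\R^d}f(x_0,x)\,\frac{\de x_0\,\de^nx}{|x|^n}\;,
\end{equation}
where $C_p>0$ is the constant in {\rm(\ref{eq:weyl})}.
\end{prop}

\begin{pf}
We first prove the statement with $\Do$ in place of $D$. The operator $\Omega(f)H^2$ is a
norm continuous function of $\omega$, and $H^{-2}$ is traceclass on $\HH_1$. By
(\ref{eq:weyl}), $\Omega(f)\inner{\Do}^{-p}\in\LL^{1,\infty}$.

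Approximate $\Omega(f)H^2$ in norm by finite sums of products of an operator on $\HH_1$
and a function on the sphere. For such sums we can take the trace over $\HH_1$ first, and
in the limit we get
\begin{equation*}
\nint\Omega(f)\inner{\Do}^{-p}=\nint h\inner{\Do}^{-p}\;.
\end{equation*}
Here the right-hand side is computed on $\HH_2\otimes\HH_S$ and, by (\ref{eq:ker}),
\begin{equation*}
h(\omega)=\int_\R a_f(u,u;\omega)\,\de u
=\frac1{2\pi\lambda}\int_{\R^2}f(x_0,e^u\omega)\,\de x_0\,\de u\;.
\end{equation*}

The functional $h\mapsto\nint h\inner{\Do}^{-p}$ is bounded on $C(S^{n-1})$, and its value at
$h=1$ is $C_p$. If $n\geq2$ it is rotation invariant, since $\mathrm{Spin}(n)$ commutes with
$\Do$. If $n=1$, the unitary $E$ commutes with $\Do^2$ and exchanges the two points of $S^0$.
In both cases the functional is $C_p$ times the mean value. This gives (\ref{eq:dix}) for $\Do$.

We now show that $\Omega(f)(\inner{D}^{-p}-\inner{\Do}^{-p})$ is traceclass. For
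$\varphi\in C_c^\infty(-2,2)$ and $\Lambda\geq1$, let
\begin{equation*}
\Delta_\Lambda=\Omega(f)\bigl(\varphi(D/\Lambda)-\varphi(\Do/\Lambda)\bigr)\;.
\end{equation*}
Since $H$ commutes with $\Do$, Duhamel's formula reads
\begin{equation*}
\Omega(f)(e^{itD}-e^{it\Do})=i\int_0^t(\Omega(f)H)\,e^{is\Do}\,(H^{-1}R)\,e^{i(t-s)D}\,\de s\;.
\end{equation*}
Both $\Omega(f)H$ and $H^{-1}R$ are bounded. By Fourier inversion,
$\|\Delta_\Lambda\|\leq C/\Lambda$.

Let $G=(1+|\Do|/\Lambda)H$. Lemma~\ref{lem:reg} for $D$, and lemma~\ref{lem:map} for $\Do$,
show that $\|G^k\Delta_\Lambda\|$ is bounded uniformly in $\Lambda$, for each $k$. Therefore
\begin{equation*}
\|G^k\Delta_\Lambda\|^2\leq\|\Delta_\Lambda\|\,\|G^{2k}\Delta_\Lambda\|\leq C/\Lambda\;.
\end{equation*}
For $k>\max\{1,p\}$ we have $\tr\,G^{-k}\leq C\Lambda^p$. So the trace norm of
$\Delta_\Lambda$ is at most $C\Lambda^{p-1/2}$, where $C$ depends on finitely many derivatives
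of $\varphi$.

A dyadic partition of unity gives
$\inner{s}^{-p}=\sum_{j\geq0}2^{-jp}\varphi_j(2^{-j}s)$, with $\{\varphi_j\}$ bounded in
$C_c^\infty(-2,2)$. The $j$-th term contributes $O(2^{-j/2})$ to the trace norm, so the sum
converges. Dixmier traces vanish on traceclass operators, and the proof is complete.
\end{pf}

\subsection{The index pairing}\noindent
By the Connes--Thom isomorphism~\cite{ConThom},
$\mathrm K_d(A)\simeq\mathrm K_{d-1}(C_0(\R^{d-1}))\simeq\Z$, where the degree is taken modulo
two. We refer to~\cite{HR} for the facts on K-homology used below.

\begin{prop}\label{prop:ind}
The index pairing with $(\A,\HH,D_p)$ is an isomorphism $\mathrm K_d(A)\to\Z$.
\end{prop}

\begin{pf}
It is enough to find a class with index $\pm1$. We pull the triple back along the morphism
$C(S^{n-1})\to A$, $h\mapsto e_\xi\otimes h$.

Since $[D,e_\xi]$ is bounded, we may compress $D$ to $e_\xi\HH\simeq\HH_2\otimes\HH_S$.
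The compression is a bounded perturbation of $\Do$. So the pull-back is the class of $\Do$.

The operator $T$ commutes with $C(S^{n-1})$ and anticommutes with $icK$. On $(\ker T)^\perp$,
the involution $\mathrm{sign}\,T$ defines a degenerate Fredholm module, and its anticommutator
with $\Do$ is $2|\Psi(T)|\geq0$. Hence this summand is homotopic to a degenerate one, and its
class is zero.

On $\ker T$, the operator $\Do$ is $i\lambda cK$, acting on the sections of
$\{i\gamma_0c=-1\}$. By (\ref{eq:polar}), its symbol is $\lambda$ times Clifford multiplication
by tangent vectors. The bundle has rank $2^{[(d-2)/2]}$, so it is an irreducible Clifford module
on $S^{d-2}$, graded by $\gamma$ when $d$ is even. For $d\geq3$ we thus have the Dirac class of
the sphere, up to a sign, whose pairing with the Bott element is $\pm1$.

For $d=2$, $\ker T$ consists of one line over each point of $S^0$. The projection onto either
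point has index $\pm1$.
\end{pf}

\section{The commutative limit}\label{sec:limit}\noindent
We now let $\lambda\to0$. All operators act on the fixed Hilbert space
$L^2(\R^d)\otimes\mathbb S$, and $f$ denotes the operator of pointwise multiplication.

Convergence of $D\psi$ for each smooth $\psi$ would be a weak requirement. It would allow the
terms $B$ and $\lambda X$ to cancel at high momenta, and to leave spurious modes of low energy.
Lemma~\ref{lem:pos} excludes this, and leads to convergence in norm.

\begin{prop}\label{prop:lim}
Let $p=d$, or let $p\neq d$ and let $\Gamma=\Gamma(\lambda)$ grow fast enough as $\lambda\to0$.
Then, for all $f\in\A$, as $\lambda\to0$:
\begin{itemize}
\item[{\rm(i)}] $\;\Omega(f)(D_p-i)^{-1}\to f(\slashed D-i)^{-1}$ in norm;
\item[{\rm(ii)}] $\;\Omega(f)\to f$ and $[D_p,\Omega(f)]\to[\slashed D,f]$ strongly;
\item[{\rm(iii)}] $\;\|[D_p,\Omega(f)]\|\to\|[\slashed D,f]\|$.
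\end{itemize}
\end{prop}

\begin{pf}
We begin with (i) for $p=d$. If $\psi$ is a Schwartz spinor on $\R^d$, then $X\psi\in\HH$ does
not depend on $\lambda$, and $D_d\psi\to\slashed D\psi$. So the resolvents converge strongly.

Since $\gamma_0P_0$ anticommutes with $B+\lambda X$, lemma~\ref{lem:pos} gives
\begin{equation*}
\|D_d\psi\|^2\geq\|P_0\psi\|^2+\|B\psi\|^2-C\mu\|\psi\|^2\;,
\end{equation*}
with $C$ independent of $\lambda$. Let $\Pi$ be the projection on the momenta
$|P_0|,|P|\leq\rho$. On the range of $1-\Pi$ we have
$P_0^2+B^2\geq\mu^{-2}\arctan^2(\mu\rho)$. Therefore
\begin{equation}\label{eq:tail}
\limsup_{\lambda\to0}\|(1-\Pi)(D_d-i)^{-1}\|\leq C/\rho\;.
\end{equation}

Applying $\Omega(f)-f$ to plane waves, we find that the squared Hilbert--Schmidt norm of
$(\Omega(f)-f)\Pi$ is a constant times
\begin{equation*}
\rho\int_{|k|\leq\rho}\de^nk\int\de t\,\de^nx\;|f_t(x)|^2\,
\bigl|e^{n\lambda t/2}e^{ie^{\lambda t}k\cdot x}-e^{ik\cdot x}\bigr|^2\;.
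\end{equation*}
This tends to zero, by dominated convergence. With (\ref{eq:L1}), it proves that
$\Omega(f)\to f$ strongly. Since $f\Pi$ is compact and the resolvents at $\pm i$ converge
strongly, $\Omega(f)\Pi(D_d-i)^{-1}\to f\Pi(\slashed D-i)^{-1}$ in norm. We obtain (i) by using
(\ref{eq:tail}) and letting $\rho\to\infty$.

Now let $p\neq d$, fix $\lambda$, and let $\Gamma\to\infty$. Then $D_p\to D_d$ on $\Sc$, so the
resolvents converge strongly. For all $\Gamma\geq1$ we have
$|\Psi(s)|\geq\min\{|s|,|s|^\alpha\}$. Let $Z_0$ be defined as $Z$, with this lower bound in
place of $|\Psi|$. Applying (\ref{eq:apriori}) to $\inner{\hx}^2\Omega(f)\psi$, we get
\begin{equation*}
\Omega(f)(D_p-i)^{-1}=\inner{\hx}^{-2}Z_0^{-1}\,V_\Gamma\;,
\qquad\sup\nolimits_\Gamma\|V_\Gamma\|<\infty\;.
\end{equation*}
The operator $\inner{\hx}^{-2}Z_0^{-1}$ is compact and independent of $\Gamma$, and the adjoint
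of the left-hand side converges strongly. It follows that
$\Omega(f)(D_p-i)^{-1}\to\Omega(f)(D_d-i)^{-1}$ in norm.

Choose a sequence $\{f^{(j)}\}$ dense in $\A$ for the norm $\|\cdot\|_1$. Take $\Gamma(\lambda)$
so large that the last two operators differ in norm by at most $\lambda$ for $f=f^{(j)}$,
$j\leq1/\lambda$. Then (i) holds for each $f^{(j)}$, and for all $f$ by (\ref{eq:L1}).

We pass to the commutators, which do not depend on $p$. Write
\begin{equation*}
B=\mu^{-1}\sum\nolimits_j\gamma_j\beta_j(\mu P)\;,\qquad
\beta(y)=y\,\frac{\arctan|y|}{|y|}\;.
\end{equation*}
The map $\beta:\R^n\to\R^n$ is a symbol of order zero. Its Jacobian $\beta'(y)$ is symmetric,
with eigenvalues $(1+|y|^2)^{-1}$ and, if $n\geq2$, $\arctan|y|/|y|$. So it is a contraction,
it equals the identity at $y=0$, and it vanishes at infinity.

The operator $U_t$ rescales $P$, and $e^{ik\cdot x}$ translates it. By Taylor's formula,
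\begin{gather*}
\|[B,U_t]\|\leq C\mu|t|\;,\qquad\|[\beta'(\mu P),U_t]\|\leq C\lambda|t|\;,\\
[B,e^{ik\cdot x}]=e^{ik\cdot x}\sum\nolimits_{j,l}\gamma_j\beta'_{jl}(\mu P)\,k_l+O(\mu|k|^2)\;.
\end{gather*}
We insert this in (\ref{eq:comm}), after a Fourier decomposition of $f_t$, and obtain in norm
\begin{equation}\label{eq:sym}
i[D,\Omega(f)]=\gamma_0\,\Omega(\partial_0f)
+\sum\nolimits_{j,l}\gamma_j\,\Omega(\partial_lf)\,\beta'_{jl}(\mu P)+O(\mu)\;.
\end{equation}
Since $\beta'(\mu P)\to1$ strongly, this proves (ii). It also shows that the lower limit in
(iii) is at least $\|[\slashed D,f]\|$.

For the upper limit we use asymptotic morphisms~\cite{CH}. Consider the $C^*$-algebra of bounded
families of operators indexed by $\lambda$, modulo those whose norm tends to zero. By
(\ref{eq:prod}), $f\mapsto\Omega(f)$ is a $*$-morphism into this algebra, for the
\emph{pointwise} operations. By (\ref{eq:L1}) it extends to $L^1(\R,C_0(\R^n))$, hence to the
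enveloping $C^*$-algebra $C_0(\R^d)$.

For $h\in C_c^\infty(\R^n)$, Taylor's formula gives $\|[h(\mu P),\Omega(f)]\|=O(\mu)$. So this
morphism commutes with the morphism $h\mapsto h(\mu P)$, and together they define a $*$-morphism
on $C_0(\R^d)\otimes C_0(\R^n)^+$. As $*$-morphisms are contractive, (\ref{eq:sym}) implies
\begin{equation*}
\limsup_{\lambda\to0}\|[D,\Omega(f)]\|\leq\sup_{x_0,x,y}
\Bigl\|\gamma_0\partial_0f+\sum\nolimits_{j,l}\gamma_j\beta'_{jl}(y)\,\partial_lf\Bigr\|\;.
\end{equation*}
A real contraction is a convex combination of orthogonal matrices, and the norm of Clifford
multiplication by a vector of $\C^d$ is $O(d)$-invariant. So the right-hand side is at most
$\|[\slashed D,f]\|$.
\end{pf}

Putting together propositions~\ref{prop:dim}, \ref{prop:dix}, \ref{prop:ind} and~\ref{prop:lim},
we arrive at:

\begin{cor}\label{cor:main}
For every $d\geq2$ and every $p>d-2$, $\kappa$-Minkowski space has a spectral triple of dimension
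$p+1$ whose index pairing is an isomorphism, and whose commutative limit is $(\R^d,\slashed D)$ in
the sense of proposition~\ref{prop:lim}. On $\A_0$ it has dimension $p$, and its Dixmier trace is
a positive multiple of the cyclic integral. In particular:
\begin{itemize}
\item $(\A,\HH,D_{d-1})$ has dimension $d$;
\item $(\A_0,\HH,D_d)$ has dimension $d$, and the cyclic integral is its noncommutative integral.
\end{itemize}
\end{cor}

\noindent\textbf{Remark:} For $d=2$ and $p=1$, equation (\ref{eq:dix}) is the formula stated
in~\cite{DA}. Here it comes from a two-dimensional triple on the whole algebra, with non-zero
index and with a commutative limit.

\section{Conclusion}\noindent
The classical dimension and the flat commutative limit of $\kappa$-Minkowski space are compatible
with bounded commutators and with the operator trace. Two facts make this possible. The flat
operator can be saturated at high momenta and continued by an operator adapted to dilations,
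without cancellation between the two. The dimension can then be adjusted inside the commutant of
the algebra, without changing the commutators or the index.

The cyclic integral appears one dimension below the top one. By corollary~\ref{cor:gap}, a lower
dimension away from the time axis is a feature of every finitely summable triple, and the
difference of one found here is the smallest possible.

The price is a loss of symmetry. Our operators are invariant under spatial rotations, and $D_d$
also under time translations, but they are not equivariant for the quantum Euclidean group. This
is consistent with the uniqueness result of~\cite{Mat1,Mat2}, which concerns operators built from
the momenta alone. They also depend on a unit of length and, if $p\neq d$, on the threshold
$\Gamma$, for which we have given no explicit rate. We have not discussed real structures, nor the
Lorentzian signature.

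\appendix
\section{Two estimates on the operator $B$}\label{app}\noindent
Here all operators act on $L^2(\R^n)\otimes\mathbb S$, scalar products are linear in the second
argument, and constants do not depend on $\lambda$.

The operator $\mu B$ is a symbol of order zero in $\mu P$. So the kernel $b(x-y)$ of $B$ satisfies
\begin{equation*}
|b(z)|\leq C\mu^{-1}|z|^{-n}\;,\qquad z\neq0\;,
\end{equation*}
see~\cite[ch.~VI]{Ste}. The same bound holds, uniformly in $\delta>0$, for the operators
$Be^{-\delta|P|^2}$. These have smooth kernels and converge strongly to $B$, which justifies
estimating commutators with functions by means of kernels.

\begin{lem}\label{lem:B}
If $|\phi(u,u')|\leq(1+|u-u'|)^l-1$, the operator with kernel
$\phi(\log|x|,\log|y|)\,b(x-y)$ has norm at most $C/\mu$, with $C$ depending only on $l$ and $n$.
All iterated commutators of $B$ with $u$ and $N$ are bounded.
\end{lem}

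\begin{pf}
For $j\geq1$, the kernel $k(x,y)=\bigl|\log(|x|/|y|)\bigr|^j\,|x-y|^{-n}$ is symmetric, rotation
invariant and homogeneous of degree $-n$. Hence
\begin{equation*}
\int_{\R^n}k(x,y)\,|y|^{-n/2}\,\de^ny=C|x|^{-n/2}\;.
\end{equation*}
The integral converges at $y=0$ and at infinity, and also at $y=x$, where $k=O(|x-y|^{1-n})$.
The first claim follows from Schur's test.

An iterated commutator of $B$ with $N$ is again a symbol of order zero in $P$. Each further
commutator with $u$ multiplies its kernel by $\log(|x|/|y|)$, so the same argument applies.
\end{pf}

\begin{lem}\label{lem:pos}
For every Schwartz spinor $\psi$ on $\R\times S^{n-1}$,
\begin{equation*}
\re\inner{X\psi,B\psi}\geq-C\mu^{-1}\|\psi\|^2\;.
\end{equation*}
\end{lem}

\begin{pf}
We write $X=(D_b+E)+Em$, where $m=M-|K|-1\geq0$.

Let $\zeta$ be a Schwartz spinor on $\R^n$, and consider $\eta(u)=r^{(n-1)/2}\zeta(r\,\cdot)$ as a
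function with values in $\HH_S$. Its limit $\eta_-$ at $u=-\infty$ is zero if $n\geq2$. If $n=1$,
it is constant on $S^0$. In both cases $\Sigma\eta_-=\eta_-$.

We use (\ref{eq:polar}), the relation $cE=i\Sigma$, and
$r^{-1/2}D_b\,r^{1/2}=D_b-\frac i2c$. Integrating the total derivatives, we get
\begin{align*}
\re\inner{\slashed P\zeta,E\zeta}&=\int_\R\inner{\eta,|K|\eta}\,\de u+\tfrac12\|\eta_-\|^2\;,\\
\re\inner{\slashed P\zeta,D_b\zeta}&=\int_\R\Bigl(\|D_b\eta\|^2
-\tfrac12\inner{\eta,K\eta}\Bigr)\de u-\tfrac14\|\eta_-\|^2\;.
\end{align*}
Therefore $\re\inner{\slashed P\zeta,Y\zeta}\geq0$, both for $Y=E$ and for $Y=D_b+E$.

Let $\psi$ be a Schwartz spinor on $\R^n$ and let $s>0$. Then $\zeta=(\slashed P\pm is)^{-1}\psi$
is Schwartz too. Since $Y$ is symmetric,
\begin{equation*}
\re\inner{Y\psi,\zeta}=\re\inner{(\slashed P\pm is)\zeta,Y\zeta}
=\re\inner{\slashed P\zeta,Y\zeta}\geq0\;.
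\end{equation*}
But $B$ is a positive superposition of these resolvents:
\begin{equation*}
B=\frac1{2\mu}\int_{1/\mu}^\infty
\Bigl((\slashed P+is)^{-1}+(\slashed P-is)^{-1}\Bigr)\de s\;.
\end{equation*}
Hence $\re\inner{Y\psi,B\psi}\geq0$ for both choices of $Y$. For $Y=E$, this extends by
continuity to all $\psi\in L^2$.

It remains to treat $Em$. All the operators involved commute with $|K|$. So we may take $\psi$
smooth, compactly supported in $u$, and in a single eigenspace of $|K|$. The general case follows
by orthogonality and density. On such an eigenspace $m$ is a scalar function of $u$, with
$|m'|\leq1$, and
\begin{equation*}
\inner{Em\psi,B\psi}=\inner{Em^{1/2}\psi,Bm^{1/2}\psi}
+\inner{E\psi,m^{1/2}[m^{1/2},B]\psi}\;.
\end{equation*}
The first term has non-negative real part. For the second, note that
\begin{equation*}
m(u)^{1/2}\,\bigl|m(u)^{1/2}-m(u')^{1/2}\bigr|\leq|m(u)-m(u')|\leq|u-u'|\;.
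\end{equation*}
By lemma~\ref{lem:B}, it is at most $C\mu^{-1}\|\psi\|^2$ in absolute value, uniformly in the
eigenvalue of $|K|$.
\end{pf}

\end{document}
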